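\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rb}{\mathbb{R}}
\newcommand{\cb}{\mathbb{C}}
\newcommand{\eb}{\mathbb{E}}
\newcommand{\el}{\mathcal{E}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\fix}{\operatorname{Fix}}

\begin{document}

\title[Hurwitz numbers with arbitrary ramification]{Asymptotics for real and complex Hurwitz numbers with arbitrary ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
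Real and complex Hurwitz numbers are known to be logarithmically equivalent in several families where the special ramification is fixed and simple branch points are added. We let the ramification vary with the degree. We prove that, in fixed genus, every non-zero Hurwitz number of the sphere equals an explicit product over the branch points, up to a factor exponential in the degree. There is no restriction on the profiles or on their number. For real covers with boundedly many non-simple real branch points the same law holds, with the product taken over the closed upper half-plane. If in addition all branch points are real, the existence of one real cover forces the real and complex counts to agree up to an exponential factor. As an application, we determine exactly when non-zero real double Hurwitz numbers of sublinear genus are logarithmically equivalent to complex ones. We give a sharp sufficient condition for their non-vanishing, and show that deciding non-vanishing in general is NP-complete.
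\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Hurwitz number counts the covers of $\cb P^1$ with prescribed ramification over a finite set. Closed formulas exist only in special cases, such as polynomials \cite{gj}. Asymptotic results usually concern data in which all but a few branch points are of one fixed kind, as the degree \cite{dyz}, the genus \cite{alr}, or both \cite{clw,lt} tend to infinity. For general data even non-vanishing is a delicate question \cite{eks}. It was settled in prime degree only recently, by Song, Wen and Zhang \cite{swz}.

When the data are invariant under complex conjugation one may count real covers, and the answer depends on the order of the real branch points. Since the work of Itenberg, Kharlamov and Shustin on Welschinger invariants \cite{iks}, a basic question about any real count is whether it is \emph{logarithmically equivalent} to the complex count. This means that both are eventually non-zero and the ratio of their logarithms tends to $1$.

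Itenberg and Zvonkine \cite{iz} proved logarithmic equivalence for polynomials, under parity conditions, by means of an invariant signed count. El Hilany and Rau \cite{er} extended their method to functions with one additional simple pole. Rau \cite{rau} treated double Hurwitz numbers using the tropical correspondence theorems of \cite{gpmr,mr}, and Ding \cite{ding} removed his parity condition. Ding and He \cite{dh} considered monotone and mixed double Hurwitz numbers, and Ding, Li, Liu and Yan \cite{dlly} allowed triple branch points. In these equivalence theorems the non-simple profiles are fixed apart from added parts equal to $1$, and the lower bound comes from a construction adapted to the family.

In this paper we show that, for a much larger class of data, the growth of both counts follows from the existence of a single cover.

\subsection{Results}
A \emph{branch datum} $\Lambda$ of degree $d\geq2$ and genus $g\ge 0$ consists of a finite set $B\subset\cb P^1$ and partitions $\lambda^w\neq(1^d)$ of $d$, for $w\in B$, such that
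$$R:=\sum_{w\in B}\bigl(d-l(\lambda^w)\bigr)=2d+2g-2.$$
Here $l$ denotes the number of parts. The point $w$ is \emph{simple} if $\lambda^w=(2,1^{d-2})$. The datum is \emph{real} if it is invariant under conjugation. We write $H^\cb(\Lambda)$ and $H^\rb(\Lambda)$ for the numbers of connected complex and real covers with this datum, each weighted by $1/|\aut|$. Let $c_w$ be the number of parts of $\lambda^w$ larger than $1$, and put
$$h(w)=c_w\log(d/c_w).$$
All constants implied by $O(\cdot)$ are absolute unless stated otherwise.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be any branch datum of degree $d$ and genus $g$.
\begin{enumerate}
\item If $H^\cb(\Lambda)\neq0$, then
$$\log H^\cb(\Lambda)=\sum_{w\in B}h(w)+O(d+g\log d).$$
\item Suppose that $\Lambda$ is real and that $m$ of its real branch points are not simple. If $H^\rb(\Lambda)\neq0$, then
$$\log H^\rb(\Lambda)=\sum_{w\in B,\ \operatorname{Im}w\geq0}h(w)+O\bigl(d\log(m+2)+g\log d\bigr),$$
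where $\infty$ counts as a real point.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\Lambda$ be real, with $m$ as above.
\begin{enumerate}
\item If all branch points are real, then either $H^\rb(\Lambda)=0$ or $H^\rb(\Lambda)\geq C^{-d}H^\cb(\Lambda)$, where $C$ depends only on $g$ and $m$.
\item Let $\Lambda$ vary so that $d\to\infty$, $g=o(d)$, $m\le d^{o(1)}$ and $\sum_w h(w)\geq\varepsilon d\log d$ for a fixed $\varepsilon>0$. Then $H^\rb$ and $H^\cb$ are logarithmically equivalent if and only if $H^\rb$ is eventually non-zero and the sum of $h(w)$ over the non-real branch points is $o(d\log d)$.
\end{enumerate}
\end{corollary}

The double Hurwitz number $H^\cb_g(\lambda,\mu)$ corresponds to profiles $\lambda,\mu$ over $0,\infty$ and $r=l(\lambda)+l(\mu)+2g-2$ further simple branch points. In the real version $H^\rb_g(\lambda,\mu;s)$ these points are real and $s$ of them are positive. Here we obtain more precise results.

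\begin{theorem}\label{thm:double}
Let $\lambda,\mu$ be partitions of $d\geq2$.
\begin{enumerate}
\item Let $(g,\lambda,\mu,s)$ vary in any way with $r\to\infty$ and $g=o(r)$. Then $H^\rb_g(\lambda,\mu;s)$ and $H^\cb_g(\lambda,\mu)$ are logarithmically equivalent if and only if the former is eventually non-zero and $\log d\sim\log r$.
\item If each of $\lambda,\mu$ has more than $\sqrt d$ odd parts, then $H^\rb_g(\lambda,\mu;s)\neq0$ for all $g$ and all $0\leq s\leq r$. The bound $\sqrt d$ is sharp.
\item Deciding whether $H^\rb_0(\lambda,\mu;r)\neq0$ is NP-complete, even when the parts are written in unary.
\end{enumerate}
\end{theorem}

By part (3), the non-vanishing hypothesis in Theorem \ref{thm:main}(2) has no equivalent that can be checked in polynomial time, unless $\mathrm P=\mathrm{NP}$. In prime degree the hypothesis of Theorem \ref{thm:main}(1) always holds, by \cite{swz}.

For polynomials, Theorem \ref{thm:main}(1) can be read off from \cite{gj}. A new special case concerns a problem posed in \cite{dlly}, on the growth of double Hurwitz numbers with profiles $(\lambda,1^n)$, $(\mu,1^n)$ and only triple branch points elsewhere. For fixed $g,\lambda,\mu$, the theorem shows that such a number is either zero or $d^{\,d}$ up to an exponential factor.

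Our estimates concern the actual counts, and we construct no signed invariant. They do not determine the leading term when $g$ is proportional to $d$. Some restriction on $m$ is necessary, see Example \ref{exa:triple}.

The idea of the proof is as follows. Each critical point corresponds to a cycle in a monodromy permutation. If two cycles of equal length are disjoint from all other cycles in some interval of branch points, their critical values can be exchanged, and this gives a new cover with the same datum. A given cover need not allow any such exchange. We show that a random cover in its braid orbit allows very many, by comparing two ways of moving one branch point past the others and applying Euler's formula. Real branch points cannot be braided, so over each arc of simple real branch points we rebuild the cover directly. The upper bounds come from counting maps on surfaces.

\subsection{Organization of the paper}
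Section \ref{sec:fact} describes covers by factorizations. We prove the lower bounds in Section \ref{sec:lower}, and the upper bounds and Theorem \ref{thm:main} in Section \ref{sec:asym}. Section \ref{sec:double} treats double Hurwitz numbers.

\section{Hurwitz numbers via factorizations}\label{sec:fact}

\subsection{Preliminaries}
The elements of $\{1,\dots,d\}$ are called \emph{sheets}. A \emph{factorization} of type $\Lambda$ is a tuple $(\sigma_1,\dots,\sigma_k)$ in $S_d$ with product $1$ which acts transitively and has the cycle types $\lambda^w$ in some order. For any fixed order, the number of factorizations is $d!\,H^\cb(\Lambda)$.

A \emph{cycle} of a tuple is a cycle $x$ of length $|x|\geq2$ of one of its entries, taken together with the position of that entry. Two cycles \emph{meet} if they have a common sheet. A factorization has $c=\sum_wc_w\leq R$ cycles, of total length $R+c\leq2R$. We work with the error term
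$$\el=c\log(2R/c)+g\log R.$$
By concavity,
\begin{equation}\label{eq:error}
c+g+\log R=O(\el),\qquad \sum_x\log|x|\leq\el .
\end{equation}
Note also that $d\leq R$.

A connected cover has at most $d$ automorphisms. Hence $H^\cb$ and $H^\rb$ are within a factor $d$ of the numbers of isomorphism classes. The real structures on a given cover lie in one coset of its automorphism group, so their total weight is at most $1$. This gives
\begin{equation}\label{eq:RC}
H^\rb(\Lambda)\leq d\,H^\cb(\Lambda).
\end{equation}

\subsection{Real factorizations}
Let $\Lambda$ be real. List its $n$ real branch points in cyclic order, and its $q$ branch points in the open upper half-plane in any order.

\begin{definition}
A \emph{real factorization} of type $\Lambda$ is a tuple $(\gamma_0,\dots,\gamma_n;\sigma_1,\dots,\sigma_q)$ in $S_d$ such that
\begin{itemize}
\item $\gamma_i^2=1$ for all $i$, and $\gamma_n=\pi\gamma_0\pi^{-1}$, where $\pi=\sigma_1\cdots\sigma_q$;
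\item $\gamma_{i-1}\gamma_i$ and $\sigma_j$ have the cycle types prescribed at the $i$-th real and the $j$-th upper branch point;
\item the following \emph{associated tuple} acts transitively:
$$(\gamma_0\gamma_1,\dots,\gamma_{n-1}\gamma_n,\ \sigma_1,\dots,\sigma_q,\ \gamma_0\sigma_q^{-1}\gamma_0,\dots,\gamma_0\sigma_1^{-1}\gamma_0).$$
\end{itemize}
\end{definition}

The associated tuple is a factorization of type $\Lambda$. The relations in the first item present the orbifold fundamental group of $(\cb P^1\setminus B)/\mathrm{conj}$, and $\gamma_i$ is the action of the real structure over the $i$-th real arc. The number of real factorizations is therefore $d!\,H^\rb(\Lambda)$. This description is classical; compare \cite{cadoret,gpmr}.

We view an involution as a partial matching of the sheets. The union of two matchings $\gamma,\gamma'$ consists of alternating \emph{paths} and \emph{circuits}. An isolated sheet counts as a path, and a common edge as a circuit. A path with $j$ vertices contributes one part $j$ to the cycle type of $\gamma\gamma'$, and a circuit with $2j$ vertices contributes two parts $j$. In particular, $\gamma\gamma'$ is a transposition exactly when $\gamma'$ is obtained from $\gamma$ by adding or deleting one edge. We call this a \emph{step}, and a sequence of steps a \emph{walk}.

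\subsection{Similar tuples}
Two tuples are \emph{similar} if one is obtained from the other by moving cycles to other positions, in such a way that any two cycles which meet keep their order. Similar tuples have the same product and the same orbits.

\begin{lemma}\label{lem:similar}
A set of $M$ pairwise similar factorizations meets at least $M/d$ classes under simultaneous conjugation.
\end{lemma}

\begin{proof}
For a sheet $v$, list the sheets $\sigma_i(v)\neq v$ in order of increasing $i$. This list is the same for all the given factorizations. A permutation $\rho$ that conjugates one of them to another maps the list of $v$ to the list of $\rho(v)$, entry by entry. By transitivity, $\rho$ is determined by $\rho(1)$.
\end{proof}

\section{Lower bounds of Hurwitz numbers}\label{sec:lower}

\subsection{Random blocks in a braid orbit}
We begin with a consequence of Euler's formula. The count of corners in its proof is familiar from the theory of branching graphs \cite{op}.

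\begin{lemma}\label{lem:sparse}
Let $(\sigma_1,\dots,\sigma_k)$ be a factorization of genus $g$, and let $U$ be a set of sheets. There are at most $4(|U|+g)$ pairs $(i,v)$ such that $v$ and $\sigma_i(v)$ are distinct elements of $U$.
\end{lemma}

\begin{proof}
We may assume $U\neq\emptyset$. Join the base point to the branch points by disjoint arcs, labelled $1,\dots,k$ in cyclic order, and lift them to the cover. Let $G$ be the subgraph of the lift spanned by the sheets in $U$ and the cycles $x$ with $|x\cap U|\geq2$.

Around a cycle all edges have the same label. Around a sheet the labels increase strictly, except at one corner, which we mark. Every boundary component of a regular neighbourhood of $G$ passes a marked corner, since otherwise the label could not return to its initial value. So there are at most $|U|$ boundary components. Capping them with discs gives closed surfaces of total genus at most $g$. Hence
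$$|U|-\sum_x(|x\cap U|-1)+|U|\geq2-2g,$$
where $x$ runs over the cycles in $G$. The number of pairs $(i,v)$ is at most $\sum_x|x\cap U|\leq2\sum_x(|x\cap U|-1)\le 4(|U|+g)$.
\end{proof}

A \emph{block} is a sequence of consecutive entries of a factorization. The braid group acts on a block through the moves $(y,z)\mapsto(yzy^{-1},y)$ on adjacent entries and their inverses $(y,z)\mapsto(z,z^{-1}yz)$. These preserve the product, the generated subgroup and the multiset of cycle types. So every block in the orbit, completed by the other entries, is again a factorization of type $\Lambda$.

Fix a block of length $q\geq2$, and let $(\sigma_1,\dots,\sigma_q)$ be a uniformly random element of its orbit. Its law is invariant under every braid. The second kind of move carries an entry to the left unchanged. Therefore
\begin{equation}\label{eq:spread}
(\sigma_{i_1},\dots,\sigma_{i_p})\ \text{has the same law as}\ (\sigma_1,\dots,\sigma_p)\quad\text{for all } i_1<\dots<i_p .
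\end{equation}
This is a finite form of the observation of Gohm and K\"ostler \cite{gk} that braid invariance implies spreadability.

Put $n=\lfloor q/2\rfloor$, and let $D(v)$ be the number of $i\leq n$ such that $\sigma_i$ moves $v$. Then $\sum_vD(v)\leq2R$. The following lemma is the key estimate.

\begin{lemma}\label{lem:tail}
For every integer $L\geq1$,
$$\eb\sum_{v:\,D(v)\geq4L}D(v)\leq\frac{16R}{L}+8g.$$
\end{lemma}

\begin{proof}
Let $U=\{v:D(v)\geq L\}$, so that $|U|\leq2R/L$. For $i>n$, let $e_i$ be the number of $v$ such that $v$ and $\sigma_i(v)$ are distinct elements of $U$. By \eqref{eq:spread}, $\eb e_i$ does not depend on $i$. Since $q-n\geq n$, Lemma \ref{lem:sparse} gives
\begin{equation}\label{eq:en}
n\,\eb e_{n+1}\leq\eb\sum_{i>n}e_i\leq\frac{8R}{L}+4g.
\end{equation}

For $j\leq n$, let $Y_j$ be the number of sheets $v$ which are moved by $\sigma_j$, by at least $L$ of $\sigma_1,\dots,\sigma_{j-1}$, and by at least $L$ of $\sigma_{j+1},\dots,\sigma_n$. Carry $\sigma_j$ to position $n+1$ by the first kind of move. The new block begins with
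$$\sigma_1,\dots,\sigma_{j-1},\ \sigma_j\sigma_{j+1}\sigma_j^{-1},\dots,\sigma_j\sigma_{n+1}\sigma_j^{-1},\ \sigma_j .$$
If $v$ is counted by $Y_j$, then each of $v$ and $\sigma_j(v)$ is moved by at least $L$ of the first $n$ entries of the new block. So $Y_j$ is at most the value of $e_{n+1}$ for the new block. By braid invariance, $\eb Y_j\leq\eb e_{n+1}$.

Finally,
$$\sum_{j\leq n}Y_j=\sum_v\max(D(v)-2L,0)\geq\frac12\sum_{v:\,D(v)\geq4L}D(v),$$
and the lemma follows from \eqref{eq:en}.
\end{proof}

Let $W\subset\{1,\dots,q\}$. A cycle with position in $W$ is \emph{isolated in $W$} if it meets no other cycle with position in $W$.

\begin{lemma}\label{lem:isolated}
Let $|W|=\varepsilon q>0$. The expected number of cycles with position in $W$ which are not isolated in $W$ is $O\bigl(\varepsilon(R\sqrt\varepsilon+g)\bigr)$.
\end{lemma}

\begin{proof}
If $|W|>n$, then $\varepsilon>1/2$ and the bound is trivial. Otherwise, by \eqref{eq:spread}, we may replace $W$ by a uniformly random subset of $\{1,\dots,n\}$ of the same size, independent of the block. This subset contains a given position with probability at most $3\varepsilon$, and two given positions with probability at most $9\varepsilon^2$.

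By Lemma \ref{lem:tail}, the cycles containing a sheet with $D(v)\geq4L$ contribute at most $3\varepsilon(16R/L+8g)$. Any other cycle $x$ meets at most $4L|x|$ cycles of $\sigma_1,\dots,\sigma_n$, all in positions different from its own. So these cycles contribute at most $9\varepsilon^2\cdot4L\cdot2R$. Now take $L=\lceil\varepsilon^{-1/2}\rceil$.
\end{proof}

\subsection{The complex lower bound}

\begin{proposition}\label{prop:block}
Consider a block whose entries have $c_1,\dots,c_q$ cycles, and put $b=\sum_i c_i$. Its braid orbit contains a block which is similar to at least
$$\frac{b!}{c_1!\cdots c_q!}\,\exp(-O(\el))$$
tuples having the same sequence of cycle types as that block.
\end{proposition}

\begin{proof}
We may assume $q\geq2$. Put $p_0=\lceil\log_2q\rceil$. For $0\leq p\leq p_0$, cut $\{1,\dots,q\}$ into consecutive intervals of length $2^{p_0-p}$, the last one possibly shorter. We call them the \emph{windows of level $p$}. There are at most $2^p$ of them, and any two windows are nested or disjoint.

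Every cycle $x$ is isolated in its window of level $p_0$. Let $p(x)$ be the smallest level at which $x$ is isolated in its window, and let $W(x)$ be that window. By Lemma \ref{lem:isolated}, the expected number of cycles with $p(x)>p$ is $O(R2^{-p/2}+g)$. It is also at most $c$. Summing over $p<p_0$, we obtain
$$\eb\sum_xp(x)=O\Bigl(\sum_{p\geq0}\min(c,R2^{-p/2})+gp_0\Bigr)=O(\el).$$
Fix a block in the orbit with $\sum_xp(x)=O(\el)$.

If two cycles $x,y$ meet, then $W(x)$ and $W(y)$ are disjoint. Indeed, if $W(y)\subset W(x)$, then $x$ would not be isolated in $W(x)$.

Divide the cycles into classes $K$ according to the triple $(p(x),W(x),|x|)$, and permute the positions of the cycles within each class in any way. Every cycle stays in its window, so cycles which meet keep distinct positions and keep their order. The result is a similar tuple with the same cycle type in each position. This tuple determines the new position of every cycle, because repeated occurrences of one cycle meet and so keep their order. We obtain at least $\prod_K|K|!/\prod_ic_i!$ distinct tuples.

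It remains to compare $\prod_K|K|!$ with $b!$. Give the class with triple $(p,W,\ell)$ the weight $u_K=1/(2\cdot4^p\ell^2)$. Since $\ell\geq2$, we have $\sum_Ku_K\leq1$. The multinomial theorem then gives
$$\frac{b!}{\prod_K|K|!}\leq\prod_Ku_K^{-|K|}=\prod_x2\cdot4^{p(x)}|x|^2 .$$
By \eqref{eq:error} and the choice of the block, the last product is $\exp O(\el)$.
\end{proof}

Apply this to a whole factorization. Lemma \ref{lem:similar} and Stirling's formula give the following bound.

\begin{corollary}\label{cor:lowerC}
If $H^\cb(\Lambda)\neq0$, then $\log H^\cb(\Lambda)\geq\sum_{w\in B}c_w\log(c/c_w)-O(\el)$.
\end{corollary}

\subsection{The real lower bound}
Consecutive simple real branch points correspond to a walk. A \emph{run} is a sequence of consecutive steps on pairwise disjoint edges. The steps of a run can be performed in any order.

\begin{lemma}\label{lem:runs}
Consider a walk from $\gamma$ to $\gamma'$. Let $g'$ be the total genus of the cover of a disc defined by its transpositions. There is a walk from $\gamma$ to $\gamma'$ of the same length, whose transpositions generate a group with the same orbits, and which consists of at most six runs and $2g'$ further steps.
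\end{lemma}

\begin{proof}
Let $O$ be an orbit with $|O|\geq2$. An edge of $\gamma$ or $\gamma'$ that is used by no step is present throughout the walk, so no step touches its ends. Hence $\gamma$ and $\gamma'$ preserve $O$.

Suppose that $\gamma\cup\gamma'$ has $P$ paths and $Z$ circuits in $O$. Then $\gamma$ and $\gamma'$ together have $|O|-P$ edges in $O$, and the cycle type of $\gamma\gamma'|_O$ has $P+2Z$ parts. Let $g_O$ be the genus of the component of the cover corresponding to $O$. By the Riemann--Hurwitz formula, the number of steps in $O$ is
$$|O|+P+2Z-2+2g_O=(|O|-P)+2(P+Z-1)+2g_O .$$

Choose sheets $v_1,\dots,v_{P+Z}$, one in each path or circuit. Perform the following operations on $O$:
\begin{itemize}
\item delete all edges of $\gamma$;
\item add the edges $v_iv_{i+1}$ with $i$ odd, then delete them;
\item add the edges $v_iv_{i+1}$ with $i$ even, then delete them;
\item add and delete one edge $g_O$ times;
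\item add all edges of $\gamma'$.
\end{itemize}
This walk has the required length and is transitive on $O$. Carrying out each operation on all orbits before passing to the next one proves the lemma.
\end{proof}

Let $B^+$ be the set of branch points which are either real and simple, or lie in the open upper half-plane.

\begin{proposition}\label{prop:lowerR}
If $H^\rb(\Lambda)\neq0$, then
$$\log H^\rb(\Lambda)\geq\sum_{w\in B^+}c_w\log(c/c_w)-O\bigl(\el+c\log(m+1)\bigr).$$
\end{proposition}

\begin{proof}
Take a real factorization, and let $a$ be the number of simple real branch points. They form at most $m+1$ walks. These are disjoint blocks of the associated tuple, so their genera add up to at most $g$.

Replace each walk as in Lemma \ref{lem:runs}. Replace the block $(\sigma_1,\dots,\sigma_q)$ of the associated tuple as in Proposition \ref{prop:block}, renumbering the upper branch points accordingly. Products and orbits of the blocks are preserved, so we again have a real factorization of type $\Lambda$.

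There are at most $6(m+1)$ runs, and they contain at least $a-2g$ steps. The number of ways to reorder the steps within the runs is therefore at least
$$a!\,R^{-2g}\,(6m+6)^{-a}.$$
Independently, we may replace $(\sigma_1,\dots,\sigma_q)$ by any of the similar tuples from Proposition \ref{prop:block}. All these choices give real factorizations whose associated tuples are distinct and pairwise similar. By Lemma \ref{lem:similar},
$$\log H^\rb(\Lambda)\geq\log a!+\log\frac{b!}{c_1!\cdots c_q!}-O\bigl(\el+c\log(m+1)\bigr).$$
We conclude using $\log j!\geq j\log c-2c$ for $0\le j\leq c$, and $\log c_i!\leq c_i\log c_i$.
\end{proof}

\section{Asymptotics for Hurwitz numbers}\label{sec:asym}

We encode a cover by the preimage of the real line, as in \cite{nsv,iz}. A \emph{map} is a graph embedded in a closed oriented surface whose faces are discs. We need the following standard bound.

\begin{lemma}\label{lem:maps}
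The number of maps of genus $g$ with at most $e$ edges is $\exp O(e+g\log 2e)$.
\end{lemma}

\begin{proof}
Delete the edges dual to a spanning tree of the dual graph. What remains has one face, and is a plane tree with $2g$ additional edges. There are $2^{O(e)}$ plane trees, and at most $(2e)^{4g}$ ways to insert the additional edges. The deleted edges are non-crossing chords of the face, and can be restored in $2^{O(e)}$ ways.
\end{proof}

\subsection{Case I: complex covers}

\begin{proposition}\label{prop:complex}
If $H^\cb(\Lambda)\neq0$, then $\log H^\cb(\Lambda)=\sum_{w\in B}c_w\log(c/c_w)+O(\el)$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:lowerC}, only the upper bound remains. We may place all branch points on $\rb P^1$. For a cover $f$, the set $\Gamma=f^{-1}(\rb P^1)$ is a map whose vertices are the $c$ critical points. It has $R+c$ edges and $2d$ faces, each lying over a half-plane. The cover is determined by $\Gamma$, the resulting two-colouring of the faces, and the critical value of each vertex. For given $\Gamma$ there are at most $2\,c!/\prod_wc_w!$ such decorations.

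Choose the base point in either half-plane. The faces over that half-plane are the sheets, and the corners of a face correspond to the entries of the factorization which move that sheet. There is at least one such entry by transitivity, hence at least two because the product is $1$. So every face has at least two sides.

If all faces are digons, Euler's formula gives $c=2$ and $g=0$, and the cover is $z\mapsto z^d$. Otherwise, collapse the digons and record the multiplicity of each remaining edge. All faces now have at least three sides, so there are $e\leq3(c+2g)$ edges. By Lemma \ref{lem:maps} there are $\exp O(\el)$ collapsed maps. The multiplicities are positive integers with sum $R+c$, so they can be chosen in at most $\binom{2R}{e}=\exp O(\el)$ ways. Stirling's formula finishes the proof.
\end{proof}

\subsection{Case II: real covers}

\begin{proposition}\label{prop:upperR}
If $H^\rb(\Lambda)\neq0$, then
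$$\log H^\rb(\Lambda)\leq\sum_{w\in B^+}c_w\log(c/c_w)+O\bigl(R\log(m+2)+g\log R\bigr).$$
\end{proposition}

\begin{proof}
Join the upper branch points to distinct points of $\rb P^1\setminus B$ by disjoint arcs in the upper half-plane, and add the conjugate arcs. For a real cover $(f,\tau)$, let $\Gamma$ be the union of $f^{-1}(\rb P^1)$ and those lifts of the arcs which start at critical points. Its vertices are the critical points and the other ends of these lifts. Each face is mapped homeomorphically onto a half-plane slit along some of the arcs. Hence $\Gamma$ is a map of genus $g$, and it has at most $2(R+c)$ edges.

Record which vertices are critical, which edges lie over $\rb P^1$, which faces lie over the upper half-plane, and the action of $\tau$. The last is determined by the image of one oriented edge. By Lemma \ref{lem:maps} there are $\exp O(R+g\log R)$ possibilities so far.

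The real cover is now determined by the critical value of each critical vertex. For $w\in B^+$ there are at most $\binom{c}{c_w}\le(3c/c_w)^{c_w}$ choices of the critical vertices over $w$. These choices and $\tau$ determine the critical vertices over the lower half-plane. The remaining ones are assigned to the other $m$ branch points in at most $(m+1)^c$ ways.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Suppose first that $g\leq d$. Then $c\leq R\leq4d$, so $\el=O(d+g\log d)$. Replacing $\log(c/c_w)$ by $\log(d/c_w)$ changes our sums by at most $|c\log(c/d)|=O(d)$. Part (1) of the theorem follows from Proposition \ref{prop:complex}. By concavity, the sum of $h(w)$ over the $m$ non-simple real branch points is $O(d\log(m+2))$. So part (2) follows from Propositions \ref{prop:lowerR} and \ref{prop:upperR}.

If $g>d$, then $R\leq4g$, and both sides of each formula are $O(g\log d)$. Indeed, $0\le\sum_w h(w)\leq R\log d$. Moreover $H^\cb\leq d^{2R}$, because a permutation of type $\lambda$ is a product of $d-l(\lambda)$ transpositions. We also have \eqref{eq:RC}, and a non-zero count is at least $1/d$.

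The corollary follows by subtracting the two formulas.
\end{proof}

\begin{remark}
Neither error term in Theorem \ref{thm:main}(1) can be reduced. Suppose that all branch points are simple, so that $\sum_w h(w)=R\log d$. For $g=0$, Hurwitz's formula $H^\cb=(2d-2)!\,d^{d-3}/d!$ gives an error of order $d$. For fixed $d\geq4$ and $g\to\infty$ we have $\log H^\cb\sim R\log\binom d2$ (see \cite{dyz}), which gives an error of order $g\log d$.
\end{remark}

\begin{example}\label{exa:triple}
The dependence on $m$ cannot be removed. Let $d=2n+1$, and take one real branch point of type $(d)$ and $n$ real branch points of type $(3,1^{d-3})$. Then $H^\cb=d^{n-2}$ by \cite{gj}.

In a real factorization, the matchings next to the point of type $(d)$ have $n$ edges and one fixed sheet. Each triple point replaces one edge $uv$ by an edge from $u$ to the fixed sheet. By transitivity, each of the $n$ original edges must be replaced, so each is replaced exactly once. Up to conjugation there is only one such factorization. Thus there is exactly one real cover, although all branch points are real.
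\end{example}

\section{Application to real double Hurwitz numbers}\label{sec:double}

\subsection{The criterion for logarithmic equivalence}
We use two known results.

First, a fixed $d$-cycle is the product of a permutation of type $\lambda$ and $l(\lambda)-1$ transpositions in exactly $(l(\lambda)-1)!\,d^{\,l(\lambda)-1}/|\aut\lambda|$ ways \cite{gj}. Here $\aut\lambda$ permutes equal parts.

Second, by \cite[Corollary 5.9]{mr}, $H^\rb_g(\lambda,\mu;s)$ is a weighted sum over certain colourings of tropical covers. A tropical cover is a connected graph of first Betti number $g$ with $r$ trivalent vertices, ordered from left to right. Each vertex joins two strands or cuts one. The edges carry balanced weights in $\{1,\dots,d\}$, and the left and right ends have weights $\lambda$ and $\mu$. A tropical cover has $2^{O(r)}$ colourings. The multiplicity of each is at most $2^{O(r)}$ times a product of at most $g$ edge weights.

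\begin{proof}[Proof of Theorem \ref{thm:double}(1)]
Since $g=o(r)$, we have $l(\lambda)+l(\mu)\sim r$. Hence eventually $r\leq3d$ and $R=O(d)$. Also $r\leq c\leq2r+2$.

Suppose that $H^\rb\neq0$ and $\log d\sim\log r$. Then $\el=o(r\log r)$. The main terms of Proposition \ref{prop:complex}, and of Proposition \ref{prop:lowerR} with $m\leq2$, are both $r\log r+O(r)$. Together with \eqref{eq:RC}, this gives $\log H^\rb\sim r\log r\sim\log H^\cb$.

For the converse, put $A=|\aut\lambda|\,|\aut\mu|$. Count only the genus $0$ factorizations which pass from type $\lambda$ to a $d$-cycle in $l(\lambda)-1$ steps and then to type $\mu$, and insert $2g$ copies of one transposition. This gives
$$A\,H^\cb\geq(l(\lambda)-1)!\,(l(\mu)-1)!\;d^{\,l(\lambda)+l(\mu)-3}.$$

Next we count tropical covers with labelled ends, from left to right. There are never more than $r+1$ strands. Each of the $l(\lambda)+g-1$ joins allows at most $(r+1)^2$ choices, and each of the $l(\mu)+g-1$ cuts at most $r+1$. The right ends are labelled in at most $(r+1)^{l(\mu)}$ ways, and the weights are determined by those of $g$ edges. Automorphisms fix the inner vertices, so an unlabelled cover has at least $2^{-O(r)}A$ labellings. Therefore
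$$A\,H^\rb\leq2^{O(r)}\,d^{2g}\,(r+1)^{2r+1}.$$

The two bounds give $\log H^\cb-\log H^\rb\geq r\log(d/r)-o(r\log d)$. Since $1/d\leq H^\cb\leq d^{2r}$, logarithmic equivalence makes the left side $o(r\log d)$. As $d\geq r/3$, this forces $\log d\sim\log r$.
\end{proof}

\subsection{Non-vanishing}
A \emph{diagram} of type $\lambda$ is a pair of matchings $(\alpha,\beta)$ such that $\alpha\beta$ has type $\lambda$. Here $\alpha$ and $\beta$ are the involutions over the positive and negative half-axes. A real factorization for $H^\rb_g(\lambda,\mu;s)$ amounts to a walk from a diagram of type $\lambda$ to one of type $\mu$, with $s$ steps of $\alpha$ and $t=r-s$ steps of $\beta$. The two kinds of steps may be interleaved in any way.

If some matching in the walk has a fixed sheet, as happens whenever $r>0$, then transitivity means that the union of all the matchings is a connected graph. Indeed, the stabilizer of that sheet then contains a word of odd length in the involutions.

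A path with an odd number of vertices, or \emph{odd path}, has one end fixed by $\alpha$ and one fixed by $\beta$. Any other path is \emph{positive} if both ends are fixed by $\alpha$, and \emph{negative} if both are fixed by $\beta$. Two odd paths can be joined by an $\alpha$-edge into a negative path. By deleting an $\alpha$-edge, this can be cut into two odd paths of any sizes with the same sum.

Let $o(\lambda)$ and $e(\lambda)$ be the numbers of odd and even parts of $\lambda$. Let $\omega(\lambda)$ be the number of odd integers occurring in $\lambda$ an odd number of times. On diagrams of type $\lambda$, the number $|\fix\beta|$ takes exactly the values in
$$I(\lambda)=\{\omega(\lambda),\ \omega(\lambda)+2,\ \dots,\ o(\lambda)+2e(\lambda)\}.$$

\begin{proof}[Proof of Theorem \ref{thm:double}(2)]
Performing a step and undoing it raises $g$ by $1$ and raises $s$ or $t$ by $2$. Since $l(\lambda)+l(\mu)\geq4$, it suffices to treat $g=0$. Exchanging $\alpha$ and $\beta$, we may assume $t\leq r/2$.

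Put $N=\min(o(\lambda),o(\mu))$, and let $\delta\in\{0,1\}$ have the parity of $d$. A partition of $d$ has at most $\sqrt d$ distinct odd parts. Hence $N$ and $N-2$ lie in both $I(\lambda)$ and $I(\mu)$. We claim that
$$t=\frac{n+n'}2-n_0$$
for some $n\in I(\lambda)$, $n'\in I(\mu)$ and $n_0\equiv d\pmod 2$ with $0\leq n_0\leq\min(n,n',N)$. The choices $(n,n')=(N,N)$ and $(N-2,N)$ give all values $t\leq N-\delta$. Taking $n_0=\delta$ and increasing $n$ and $n'$ gives all further values up to $(l(\lambda)+l(\mu))/2-\delta\geq r/2$. This proves the claim.

Start with a diagram of type $\lambda$ having $\min(n,o(\lambda))$ odd paths and $|\fix\beta|=n$. Using $\beta$-edges, attach each negative path to an odd path, and then join odd paths in pairs until $n_0$ remain. This takes $(n-n_0)/2$ steps of $\beta$. Using steps of $\alpha$, open every circuit into a positive path. Then attach all positive paths to an odd path, or to one another if $n_0=0$. Each step lowers the number of parts by one. The result consists of $n_0$ odd paths, or of one positive path. Do the same for $\mu$ and $n'$.

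If $n_0\leq1$, the two results are isomorphic. Otherwise they are linked, after relabelling, by a connected walk of $2(n_0-1)$ steps of $\alpha$. To see this, assume by symmetry that a shortest of the $2n_0$ paths belongs to the second diagram. Join two paths of the first diagram, cut off a path of that size, and continue by induction on $n_0$.

Altogether we have a connected walk from type $\lambda$ to type $\mu$ with $l(\lambda)+l(\mu)-2$ steps, exactly $t$ of which are steps of $\beta$.

For sharpness, take $\lambda=\mu=(1,3,\dots,2j-1)$ and $d=j^2\geq4$. Then $I(\lambda)=\{j\}$. Each step of $\beta$ changes $|\fix\beta|$ by $\pm2$, so there is no real cover when $t$ is odd.
\end{proof}

\subsection{Hardness of the existence problem}
The following problem is NP-complete even for unary input \cite{hww}. Given $3N$ distinct positive integers $\xi_1,\dots,\xi_{3N}$ with sum $NM$, decide whether they can be split into $N$ triples of sum $M$. After adding a constant to all $\xi_i$, we may assume $M/4<\xi_i<M/2$. Then every subset of sum $M$ is a triple.

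\begin{proof}[Proof of Theorem \ref{thm:double}(3)]
A walk is a certificate of size polynomial in $d$, so the problem lies in NP. Given an instance as above, put $\xi_{3N+j}=M+j$ for $j=1,2,3,4$, and let
$$\lambda=(2\xi_1+1,\dots,2\xi_{3N+4}+1),\qquad\mu=\bigl((2M+1)^N,\ (4M+11)^2,\ 2^{N+1}\bigr),$$
where exponents denote multiplicities. Then $|\lambda|=|\mu|$ and $r=5N+5$. We show that the instance is solvable if and only if $H^\rb_0(\lambda,\mu;r)\neq0$. Note that $t=0$, so $\beta$ is constant.

Suppose that the instance is solvable. Divide the $3N+4$ odd paths of a diagram of type $\lambda$ into $N+2$ groups, corresponding to the $N$ triples and to the pairs $\{M+1,M+4\}$ and $\{M+2,M+3\}$. In a group of $j$ paths, join two paths and cut off a single vertex. Repeat this with the long path and the next path of the group, $j-1$ times in all. After $4N+4$ steps we have the odd parts of $\mu$, together with two isolated vertices in each triple and one in each pair. Now link the groups in a chain by $N+1$ edges of $\alpha$ between these vertices. This is a connected walk of length $r$ ending in type $\mu$.

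Conversely, suppose that such a walk exists. The parts of $\lambda$ are odd and distinct, so the first diagram consists of $3N+4$ odd paths. Thus $|\fix\beta|=3N+4=\max I(\mu)$. It follows that the last diagram consists of $N+2$ odd paths and $N+1$ negative paths with one edge each.

Each of these $N+1$ edges joins two fixed points of $\beta$, so it is absent from the first diagram. Omit the step that adds it for the last time. No later step touches its ends, so we obtain a walk of length $4N+4$. It ends with $3N+4$ odd paths, of sizes $(2M+1)^N$, $(4M+11)^2$ and $1^{2N+2}$.

Let the union of the matchings in the new walk have $\kappa$ components. A component containing $j$ fixed points of $\beta$ contains $j$ initial and $j$ final paths. By the Riemann--Hurwitz formula it uses at least $2j-2$ steps. Hence $4N+4\geq2(3N+4)-2\kappa$, that is, $\kappa\geq N+2$.

In each component, the sum of $(\text{size}-1)/2$ is the same over the initial and over the final paths, and it is positive. So every component contains one of the $N+2$ final paths of size larger than $1$, and therefore exactly one. This splits the $\xi_i$ into $N$ sets of sum $M$ and two sets of sum $2M+5$. The numbers $M+1,\dots,M+4$ must lie in the last two sets, and they exhaust them. The first $N$ sets solve the instance.
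\end{proof}

\end{document}
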